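\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand\calO{\mathcal{O}}
\newcommand\p{\mathfrak{p}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Iterates reducible modulo every prime]{Iterates Reducible Modulo Every Prime and Arboreal Galois Groups of Index Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 37P15, 11R09, 11R32}

\begin{abstract}
Jones constructed quadratic polynomials whose iterates are all irreducible but whose $n$th iterate is reducible modulo every prime. We show that this can happen with an arboreal Galois group of the least possible index. For every $n\geq 2$, every even $d$, and every global field whose characteristic does not divide $d(d-1)$, we construct monic integral polynomials of degree $d$ whose arboreal Galois group is exactly the index two group of tree automorphisms that are even on level $n$. In degree two over $\Q$ the examples are given by a closed formula. We also show that, in any degree $d$ not divisible by the characteristic and whenever $d^n$ is composite, there are polynomials with all iterates irreducible whose $n$th iterate is the first to be reducible over every completion.
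\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The polynomial $x^4+1$ is irreducible over $\Q$ and factors modulo every prime, because its Galois group is transitive and contains no $4$-cycle. Examples of this kind go back to Hilbert, and Jones \cite{Jones} showed how to produce them by iteration. Write $f^i$ for the $i$th iterate of $f$, and call $f$ \emph{stable} if all its iterates are irreducible. For each $n\geq2$, Jones found stable quadratic $f\in\Z[x]$ such that $f^n$ has square discriminant, and hence is reducible modulo every prime. In this paper we show that the square discriminant can be made the \emph{only} constraint on the Galois groups of all the iterates.

Suppose that $f$ has degree $d$ and separable iterates. The roots of the $f^i$ form a rooted $d$-ary tree $T$, and we write $G_f\leq\Aut(T)$ for the image of the absolute Galois group. Put
\[
M^{(n)}=\{\sigma\in\Aut(T):\sigma\text{ induces an even permutation of level }n\},
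\]
a subgroup of index two. We first state our result for quadratic polynomials over $\Q$, where it is explicit.

\begin{theorem}\label{explicit}
Let $n\geq2$ and $f_0(x)=x^2-56$, and put
\[
\gamma=105-14\,\bigl|f_0^{n-1}(0)\bigr|,\qquad f(x)=(x-\gamma)^2+\gamma-56 .
\]
Then $G_f=M^{(n)}$ over $\Q$. In particular $f$ is stable, $f^{n-1}$ is irreducible modulo a set of primes of density $2^{1-n}$, and $f^i$ is reducible modulo every prime for all $i\geq n$.
\end{theorem}

For $n=2$ and $n=3$ the polynomials are $(x+679)^2-735$ and $(x+43015)^2-43071$.

Now let $F$ be a global field. Put $A=\Z$ if $F$ is a number field. Otherwise put $A=k[\tau]$, where $k$ is finite and $F/k(\tau)$ is finite and separable. Let $\calO$ be the integral closure of $A$ in $F$. Density means Dirichlet density.

\begin{theorem}\label{main}
Let $d\geq2$ be even, let $n\geq2$, and let $F$ be a number field or a global function field whose characteristic does not divide $d(d-1)$. There are infinitely many monic $f\in\calO[x]$ of degree $d$ with $G_f=M^{(n)}$. Each is stable, has $f^{n-1}$ irreducible modulo a set of primes of density $d^{1-n}$, and has $f^i$ reducible modulo every prime of $\calO$ for all $i\geq n$.
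\end{theorem}

The index is optimal, since if $G_f=\Aut(T)$ then each iterate is irreducible modulo infinitely many primes. The assumption that $d$ is even is also necessary for index two. Indeed, for odd $d$ a full cycle on level $n$ has odd order, so it is induced by an element of every subgroup of index two. For $d=2$ the theorem covers all global fields of characteristic other than $2$. That exception is forced, because the third iterate of a quadratic polynomial over a finite field of characteristic $2$ is reducible \cite{ALOS}. We do not know whether the odd characteristics dividing $d(d-1)$ are true exceptions.

If we do not prescribe the Galois group, we can allow any degree and can strengthen the local conclusion.

\begin{theorem}\label{alldeg}
Let $d\geq2$ and $n\geq1$, with $d^n$ composite, and let $F$ be a global field whose characteristic does not divide $d$. There are infinitely many stable monic $f\in\calO[x]$ of degree $d$ such that $f^{n-1}$ is irreducible modulo a set of primes of positive density, while $f^n$ is reducible over every completion of $F$.
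\end{theorem}

By the Chebotarev density theorem, no such $f$ exists when $d^n$ is prime.

The construction in \cite{Jones} is quadratic. It gives stable examples over number fields in which $(2)$ is not a square \cite[Corollary 3.2]{Jones}, examples over $\Q$ with $f^{n-1}$ irreducible modulo some primes \cite[Theorem 4.1]{Jones}, and examples over function fields for which stability is left open \cite[Theorem 5.1]{Jones}. Goksel \cite{Goksel} later classified the postcritically finite monic quadratic examples over $\Z$, up to three possible exceptions. Without the dynamical requirement, examples exist in every composite degree \cite{Brandl,GSS}, and we deduce the case $n=1$ of Theorem \ref{alldeg} from \cite{GSS}.

The closest work to Theorem \ref{main} is that of Ferraguti, Pagano and Casazza \cite{FPC}. They give a criterion for a quadratic polynomial to have a prescribed image of index two. They realize two such subgroups over $\Q$, and three more under Vojta's conjecture. One of the two is $M^{(2)}$, obtained from polynomials with non-integral coefficients. To our knowledge, Theorem \ref{explicit} is the first realization over $\Q$ of infinitely many different subgroups of index two. It also confirms in a strong form the failure of rigidity suggested in \cite[Section 4]{Jones}: surjectivity can first fail at any prescribed level $n\geq2$, with no further loss at later levels. By contrast, rigidity is expected within suitable one-parameter families \cite{Hindes,Stoll26}.

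Hilbert's irreducibility theorem controls finitely many levels, so the main difficulty is to control the infinitely many levels above $n$. Over number fields we do this with quadratic characters at primes modulo which the critical orbit falls onto a fixed point. For $x^2+a$ this device originates with Stoll \cite{Stoll92}, and we use it in the triangular form found in \cite{Stoll26}. The new ingredient is a choice of base point that makes the $n$th discriminant a square and also lets Hilbert reciprocity supply the required primes. Our use of inertia groups in higher degree follows the work on Odoni's conjecture \cite{BJ,Kadets,Specter}; polynomials with a similar critical structure appear in \cite{Specter}.

Section \ref{setup} contains the group theory and the local computations. In Section \ref{numfields} we prove Theorem \ref{explicit} and the number field case of Theorem \ref{main}. Function fields are treated in Section \ref{funcfields}, and Theorem \ref{alldeg} is proved in Section \ref{degrees}.

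\section{Setup and basic results}\label{setup}

We use Hilbert's irreducibility theorem in the following form \cite[Chapters 12 and 13]{FJ}. Given a monic separable polynomial in $x$ over $F[Y_1,\dots,Y_r]$, every product of $r$ residue classes of $A$ contains a Zariski dense set of points at which specialization preserves the Galois group. When $A=\Z$ their coordinates may be taken positive.

Until Section \ref{degrees}, fix $n\geq2$ and an even $d\geq2$, and write $M=M^{(n)}$. Let $L_i$ be the $i$th level of $T$, and let $W_i$ and $M_i$ be the groups induced on $L_i$ by $\Aut(T)$ and $M$. The kernel of $W_i\to W_{i-1}$ is $S_d^{L_{i-1}}$. We have $M_i=W_i$ for $i<n$, and $M$ is transitive on every level.

The last sentences of Theorems \ref{explicit} and \ref{main} follow from $G_f=M$. Transitivity gives stability. The full cycles form a proportion $d^{1-n}$ of $W_{n-1}$, so Chebotarev's theorem gives the density. If $f^n$ were irreducible modulo a prime, its reduction would be separable and Frobenius would act on $L_n$ as a $d^n$-cycle, which is odd. So $f^n$ and all later iterates are reducible modulo every prime.

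A \emph{branch} of $L_i$ is the set of its vertices lying above one vertex of $L_1$. Let $\one\in\F_2^{L_i}$ be the all-ones vector.

\begin{lemma}\label{module}
Let $V\subseteq\F_2^{L_i}$ be a subspace stable under $M_i$.
\begin{enumerate}
\item If $V\neq0$, then $\one\in V$.
\item If $d\geq4$ and $V$ contains a non-constant vector, then $V$ contains the indicator of the union of any two distinct branches.
\item If $d=2$, $i<n$ and $V$ contains a non-constant vector, then $V$ contains the indicator of a branch.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in V$ be non-constant, and let $j\geq1$ be minimal such that $v$ is constant above each vertex of $L_j$.

Suppose $d\geq4$. Choose three siblings in $L_j$ above which the values of $v$ are not all equal. Let $\sigma$ be an automorphism of order $3$ that permutes their subtrees cyclically and fixes everything else. Then $\sigma\in M$, and $v+\sigma v$ is the indicator of the vertices above two siblings. Since $A_d$ is doubly transitive and generated by $3$-cycles, we obtain the same for any two children of their parent. As $d$ is even, $V$ therefore contains the indicator of the vertices above the parent. If $j>1$ this vector is non-constant and we repeat. This proves (2), and (1) follows.

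Suppose $d=2$. Then (1) holds because a $2$-group has a non-zero fixed vector in $V$ and $M_i$ is transitive. For (3), lower $j$ to $1$ as above, using an element of $W_i=M_i$ that exchanges two sibling subtrees.
\end{proof}

We now introduce our polynomials. Write $d=a+e$ with $a,e$ positive and coprime, hence odd, and with $a>d/2$ if $d\geq4$. Let $K$ be a field whose characteristic does not divide $dae$. For $u\in K^*$ and $t\in K$ put
\begin{equation}\label{family}
b=du,\qquad g(x)=x^a(x-b)^e,\qquad w_i=g^i(au),\qquad c_i=w_i-t .
\end{equation}
Then $g'(x)=d\,x^{a-1}(x-b)^{e-1}(x-w_0)$ and $w_1=-a^ae^eu^d$. The polynomial in our theorems will be
\[
f(x)=g(x+t)-t,
\]
and we identify $L_i$ with the set of roots of $g^i-t$. The critical values of $g^i$ lie in $\{0,w_1,\dots,w_i\}$. We assume that $t,c_1,c_2,\ldots$ are non-zero, so that all $g^i-t$ are separable. Since $-t$ is a fixed point of $f$, each $f$ arises from only finitely many pairs $(u,t)$.

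Put $K_i=K(L_i)$, $G_i=\Gal(K_i/K)$ and $N_i=\Gal(K_i/K_{i-1})$. Because $g'$ is $d(x-w_0)$ times a square, the discriminant of $g-\alpha$ is, up to squares in $K(\alpha)$,
\[
\delta_\alpha=(-1)^{d/2}(w_1-\alpha).
\]
Likewise, by the chain rule, the discriminant of $g^i-t$ is, up to squares in $K$,
\[
\Delta_i=\prod_{\alpha\in L_{i-1}}\delta_\alpha=
\begin{cases}(-1)^{d/2}c_1&\text{if }i=1,\\ c_i&\text{if }i\geq2.\end{cases}
\]
Thus $G_f\leq M$ if and only if $c_n$ is a square.

Let $R_i$ be the space of $v\in\F_2^{L_{i-1}}$ such that $\prod\delta_\alpha^{v_\alpha}$ is a square in $K_{i-1}$. It is stable under $G_{i-1}$. When $G_{i-1}$ is transitive, the Galois group $H_i\leq S_d$ of $g-\alpha$ over $K(\alpha)$ is independent of $\alpha\in L_{i-1}$ up to conjugacy. Call level $i$ \emph{admissible} if $d=2$, or if transitivity of $G_{i-1}$ implies $H_i=S_d$. The next two results adapt the Kummer-theoretic method of \cite{Stoll92}; for $d=2$ compare \cite[Theorem A]{FPC}.

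\begin{lemma}\label{step}
Suppose that $G_{i-1}\supseteq M_{i-1}$ and that level $i$ is admissible.
\begin{enumerate}
\item If $\Delta_i$ is not a square in $K_{i-1}$, then $N_i=S_d^{L_{i-1}}$.
\item If $i\geq2$ and $R_i=\{0,\one\}$, then $N_i$ has index two in $S_d^{L_{i-1}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_{i-1}$. By Kummer theory, the image of $N_i$ under the sign map $S_d^L\to\F_2^L$ is $R_i^\perp$. In case (1) we have $R_i=0$ by Lemma \ref{module}. This settles $d=2$, so let $d\geq4$. Put $L'=L$ in case (1), and $L'=L\setminus\{\alpha_0\}$ for some $\alpha_0\in L$ in case (2). Then $N_i$ maps onto $\F_2^{L'}$.

Every proper normal subgroup of $S_d$ lies in $A_d$. The projection of $N_i$ to any factor is normal in $H_i=S_d$ and contains an odd permutation, so it is $S_d$. Suppose that $N_i$ maps onto $S_d^J$ for some $J\subset L'$, and let $\alpha\in L'\setminus J$. If $N_i$ did not map onto $S_d^{J\cup\{\alpha\}}$, Goursat's lemma would give a non-trivial common quotient. The sign at $\alpha$ would then agree on $N_i$ with a product of signs at vertices of $J$, which is false. By induction $N_i$ maps onto $S_d^{L'}$, proving (1).

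In case (2), let $Q$ be the quotient of the factor at $\alpha_0$ by its intersection with $N_i$. Goursat's lemma gives a surjection $S_d^{L'}\to Q$, under which the sign of $Q$ pulls back to the product of all the signs. The image of each factor is normal and contains an odd element, so it is $Q$. Distinct factors commute, so $Q$ is abelian and has order two.
\end{proof}

Let $\Lambda_i\leq K^*/K^{*2}$ consist of the classes that become squares in $K_i$. Elements of $K^*$ are called \emph{independent} if their classes are linearly independent over $\F_2$.

\begin{proposition}\label{criterion}
\leavevmode
\begin{enumerate}
\item If $\Delta_1,\dots,\Delta_j$ are independent and levels $1,\dots,j$ are admissible, then $G_j=W_j$.
\item If $G_j=W_j$, then $\Lambda_j=\langle\Delta_1,\dots,\Delta_j\rangle$. If $G_n=M_n$, then $\Lambda_n=\Lambda_{n-1}$ for $d\geq4$, and $[\Lambda_n:\Lambda_{n-1}]\leq2$ for $d=2$.
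\item Suppose that $G_n=M_n$, that all levels $i>n$ are admissible, and that no non-empty product of $c_i$ with distinct indices $i>n$ lies in $\Lambda_n$. Then $G_f=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
The quotient $\Lambda_i/\Lambda_{i-1}$ embeds in the group of $G_i$-invariant quadratic characters of $N_i$. If $N_i=S_d^{L_{i-1}}$ and $G_{i-1}$ is transitive, the only non-trivial such character is the product of all the signs. In that case $\Lambda_i=\langle\Lambda_{i-1},\Delta_i\rangle$. Induction using Lemma \ref{step}(1) now gives (1), (3) and the first assertion of (2).

If $G_n=M_n$, the quadratic characters of $N_n$ form the module $\F_2^{L_{n-1}}/\langle\one\rangle$. A non-trivial invariant character corresponds to a two-dimensional submodule $\langle\one,v\rangle$. By Lemma \ref{module} there is none if $d\geq4$, and there is exactly one if $d=2$.
\end{proof}

To verify admissibility for $d\geq4$, we use the fact that a subgroup of $S_d$ containing a $d$-cycle, an $a$-cycle and a transposition is $S_d$. Indeed, in any block system the support of the $a$-cycle either lies in one block or is a union of blocks. Since $a>d/2$ and $\gcd(a,d)=1$, the group is primitive, and a primitive group containing a transposition is symmetric. Taking inertia groups at $\infty$, $0$ and $w_1$, we see in particular that $g-\alpha$ has group $S_d$ over $K(\alpha)$ when $\alpha$ is transcendental over $K$.

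\begin{lemma}\label{local}
Let $d\geq4$ and let $G_{i-1}$ be transitive. Let $v$ be a normalized discrete valuation of $K$ with $v(t)\geq0$, whose residue field is perfect of characteristic not dividing $dae$.
\begin{enumerate}
\item If $v(b)$ is positive and prime to $d$, $v(t)>d\,v(b)$, and $i\geq2$, then $H_i$ contains a $d$-cycle.
\item If $v(b)=0$ and $v(t)$ is positive and prime to $a$, then $H_i$ contains an $a$-cycle.
\item If $v(b)=0$ and $v(c_i)$ is odd, then $H_i$ contains a transposition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we work over the maximal unramified extension of the completion. The substitution $x=bX$ turns $g(x)=t$ into $X^a(X-1)^e=t/b^d$, whose right side has positive valuation. Since $(X-1)X^{a/e}$ is an integral power series in $X-1$ with an integral compositional inverse, the $e$ roots $X\equiv1$ lie in the extension generated by an $e$th root of $t/b^d$.

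(1) We obtain $\beta\in L_1$ with $v(\beta)=v(b)$ and with ramification index dividing $e$. If $v(x)\geq v(b)$ then $v(g(x))\geq d\,v(b)$, and otherwise $v(g(x))=d\,v(x)$. So every vertex $j$ levels above $\beta$ has valuation $v(b)/d^j$. Each step upward from $\beta$ is therefore totally and tamely ramified of degree $d$, and inertia supplies a $d$-cycle.

(2) The other $a$ roots have valuation $v(t)/a$, so a generator of tame inertia permutes them cyclically. Its $e$th power is an $a$-cycle. If $\alpha$ is one of these roots, the normalized valuation of $\alpha$ in the field it generates is again $v(t)$. The argument therefore repeats at every level.

(3) The element $c_i$ is the norm of $w_1-\alpha$ for $\alpha\in L_{i-1}$. So $w_1-\alpha$ has odd, hence positive, valuation at some place of $K(\alpha)$ over $v$. There $g-\alpha$ reduces to $g-w_1$, which has one double root and $d-2$ simple roots. Inertia fixes the lifts of the simple roots, and it acts non-trivially because $\delta_\alpha$ has odd valuation.
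\end{proof}

\section{Results for number fields}\label{numfields}

Let $d'$ be the odd part of $d$. Take $a=d-1$ if $d=2$ or $4\mid d$, and $a=d'+2$ otherwise. Put $z=w_{n-1}$, except that $z=b-w_1$ when $d=n=2$. In all cases $g(z)=w_n$. We choose the base point by
\begin{equation}\label{base}
h=z^{a-1}(z-b)^e,\qquad t=bh .
\end{equation}
Then $w_n=zh$, so
\[
c_n=(z-b)h=z^{a-1}(z-b)^{e+1}
\]
is a square. The other feature of this choice is that $t(t-b)=b^2h(h-1)$, and modulo any prime dividing $h$ or $h-1$ the point $w_n$ is fixed by $g$. This allows us to compute the symbols in the following lemma for all $j$ at once.

\begin{lemma}\label{recip}
Let $u>1$ be an odd multiple of $d'$, with $d'u\equiv1\pmod4$ if $n=2<d$, and $d'u\equiv3\pmod 4$ otherwise. Then $c_i>0$ for $i\geq n$, and no non-empty product of $c_i$ with distinct indices $i>n$ is a square in $\Q$.
\end{lemma}

\begin{proof}
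We have $w_1<0$ and $b+1<w_2<w_3<\cdots$. So $c_i\geq c_n>0$ for $i\geq n$, and $h<0$ exactly when $n=2<d$. Fix $j\geq n$, put $x=w_j$, and for each place $v$ of $\Q$ consider the product of Hilbert symbols
\[
\Phi_v=(1-x/b,\;h)_v\,(x-b,\;h-1)_v .
\]
Since $x>b>0$, we have $\Phi_\infty=\sgn h$.

Next we show that $\Phi_2=1$. For odd $y$ we have
\[
g(y)-b\equiv1-b(y+1)\pmod8 .
\]
The right side is $1$ if $4\mid d$ or $y\equiv3\pmod4$. If $4\nmid d$, then $w_i\equiv3\pmod4$ for $i\geq1$. Hence $w_i-b\equiv1\pmod 8$ for all $i\geq2$. When $n=2<d$ this also holds for $i=1$, since either $4\mid d$ or $w_0=(d'+2)u\equiv3\pmod4$. When $d=n=2$ we have $z-b=u^2$. In every case $x-b$ and $h$ are $1$ modulo $8$, so $\Phi_2=1$.

Let $\ell$ be an odd prime dividing $b$, or equivalently dividing $u$. In $\Z_\ell$ we have $b\mid w_1$, because $d'\mid u$, and therefore
\begin{equation}\label{divis}
b^2\mid w_i\qquad(i\geq2).
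\end{equation}
Also $\ell\mid h$. Thus $\Phi_\ell=(-b,-1)_\ell$. The product of these symbols is the Jacobi symbol $\bigl(\frac{-1}{d'u}\bigr)$, which is $-\sgn h$ by hypothesis.

By Hilbert reciprocity there is a prime $\ell\nmid 2b$ with $\Phi_\ell=-1$. If $\ell\mid h$, then $w_n\equiv0$ and $x\equiv0\pmod\ell$, giving $\Phi_\ell=1$. If $\ell\mid h-1$, then $g(z)\equiv z$, so $x\equiv z$. By \eqref{base}, $x-b\equiv z-b$ is then a non-zero square modulo $\ell$, and again $\Phi_\ell=1$. So $h$ and $h-1$ are units at $\ell$, and
\[
-1=\Phi_\ell=\Bigl(\frac{h(h-1)}{\ell}\Bigr)^{v_\ell(x-b)} .
\]
It follows that $w_j\equiv b\pmod\ell$ and that $t(t-b)$ is a quadratic non-residue. Modulo $\ell$ we have $c_j\equiv b-t$ and $c_i\equiv-t$ for all $i>j$.

Given a product as in the statement, insert the square $c_n$ if necessary to make the number of factors even, and let $j$ be the least index that occurs. The product is then a non-residue modulo the prime $\ell$ just found.
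\end{proof}

\begin{lemma}\label{quad}
Let $d=2$, and define $t$ by \eqref{base} over a field $K$ of characteristic zero. If $b,\Delta_1,\dots,\Delta_{n-1}$ are independent, then $G_n=M_n$ and these elements generate $\Lambda_n$.
\end{lemma}

\begin{proof}
By Proposition \ref{criterion}, $G_{n-1}=W_{n-1}$ and $b\notin\Lambda_{n-1}$. Write $L_1=\{\beta,\beta'\}$, so that $\beta+\beta'=b$. The products of the $\delta_\alpha$ over the two branches of $L_{n-1}$ are $z-\beta$ and $z-\beta'$, in some order. Now
\[
\beta^2=b\beta+t=b(z-\beta'),
\]
and symmetrically. So each product is $b$ times a square in $K_1$. Hence $b\in\Lambda_n$, and $R_n$ contains no indicator of a branch. As $c_n$ is a square, Lemma \ref{module}(3) gives $R_n=\{0,\one\}$. Now apply Lemma \ref{step}(2) and Proposition \ref{criterion}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $d=2$ and $u=7$, so that $g(x)=x(x-14)$, $w_1=-49$ and $w_2=3087$. Then $f_0^i(0)=w_i-7$ and $z=7+|f_0^{n-1}(0)|$. It follows that $\gamma=7-t$ and that $g(x+t)-t$ is the polynomial of the theorem. By Lemma \ref{quad} and Proposition \ref{criterion}(3), it suffices to show that $14$, $-c_1$ and the $c_i$ with $i\geq2$, $i\neq n$, are independent. Suppose that a non-empty product of them is a square.

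All $c_i$ are odd, so $14$ does not occur. Modulo $9$ we have $w_1\equiv14$ and $z\equiv w_i\equiv0$ for $i\geq2$. Hence $c_1\equiv210\equiv3$ and $c_i\equiv196\pmod 9$ for $i\geq2$. So $-c_1$ does not occur either. Let $j\geq2$ be the least index that occurs. Lemma \ref{recip} excludes $j>n$. If $j=n-1$, then $c_j=196-13z<0$, while the later factors are positive. Thus $j\leq n-2$.

Put $N=(w_j-14)/7>0$. We have $w_j-14\equiv1\pmod8$ and $3\cdot 49\mid w_j$, and the $w_i$ alternate between $2$ and $1$ modulo $5$. Therefore
\[
N\equiv7\bmod 8,\quad N\equiv1\bmod3,\quad N\equiv\pm1\bmod5,\quad N\equiv5\bmod7 .
\]
Quadratic reciprocity gives $\bigl(\frac{210}{N}\bigr)=-1$, so $210$ is a non-residue modulo some prime $\ell\mid N$. Modulo $\ell$ we have $w_j\equiv14$ and $z\equiv w_i\equiv0$ for $i>j$. Thus $c_j\equiv210$ and $c_i\equiv14^2$ for $i>j$, and the product is a non-residue. This is a contradiction.
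\end{proof}

For general $d$ and $F$ we first treat $u$ as an indeterminate. Then $w_i$ and $t$ lie in $\Z[u]$, with
\[
\deg w_i=d^i,\qquad \lambda:=\deg t=1+(d-1)d^{n-1}.
\]

\begin{lemma}\label{roots}
\leavevmode
\begin{enumerate}
\item For $1\leq j<n$, the polynomial $c_j$ has a root $u_j\in\Qbar^*$ of odd multiplicity at which $t$ and all $c_i$ with $i\neq j$, $i\geq1$, are non-zero.
\item If $d\geq4$, then $z-b$ has a simple root in $\Qbar^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be an extension to $\Qbar$ of the $2$-adic valuation.

(1) Suppose $d\geq4$. Then $w_j\mid z$ and $a\geq3$, so $t/w_j$ is a polynomial of odd degree with the same zeros as $t$. Take for $u_j$ a root of odd multiplicity of $1-t/w_j$. There $w_j=t\neq0$, and in particular $u_j\neq0$.

Suppose $d=2$. Then $c_j$ has odd degree and vanishes to order exactly $2$ at $u=0$, so it has a non-zero root $u_j$ of odd multiplicity. If $w_j=t=0$ there, then $j\geq2$, so $n\geq3$, $z=0$ and $t=-b^2\neq0$. Hence again $w_j=t\neq0$.

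Now evaluate at $u_j$. If $v(u_j)=0$, then $w_j$ is a unit and $t$ is not, which is absurd. If $v(u_j)<0$, then $v(w_i)=d^iv(u_j)$. If $v(u_j)>0$, then $v(w_i)$ increases strictly as long as it is finite. In both cases $w_i\neq w_j$ for $i\neq j$.

(2) We use a variant of Gleason's $2$-adic argument. The polynomial $(z-b)/u$ has odd degree $N=d^{n-1}-1$ and constant term $-d$. Modulo $d$ it is an odd multiple of $u^N$. So all its roots have valuation $v(d)/N$. At such a root the leading term of the derivative has valuation less than $v(d)$, while the other terms have valuation at least $v(d)$.
\end{proof}

\begin{lemma}\label{genlocal}
Over $K=\Qbar(u)$, with $d\geq 4$, the group $G_{i-1}$ is transitive and $H_i=S_d$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Extend the degree in $u$ to an algebraic closure of $K$. If $\deg g(x)>d$, then $\deg g(x)=d\deg x$. Since $\lambda>d^{n-1}$, every $\alpha\in L_{i-1}$ has degree $\lambda/d^{i-1}$. As $\lambda$ is prime to $d$, the field $E=K(\alpha)$ is totally ramified of degree $d^{i-1}$ over $u=\infty$. This proves transitivity.

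Put $\phi=\alpha/b^d$. Then $H_i$ is the Galois group over $E$ of $X^a(X-1)^e-\phi$. Over $\Qbar(\phi)$ this polynomial has group $S_d$, and its splitting field has ramification index $d$ at $\phi=\infty$. The splitting field meets $E$ in a field $E_0$ of degree $[S_d:H_i]$ over $\Qbar(\phi)$. Suppose that $\phi$ has a pole on $E$ of order $\mu$ prime to $d$. The place below it in $E_0$ is unramified over $\Qbar(\phi)$, so $\mu\leq[E:E_0]$. Hence
\begin{equation}\label{index}
[S_d:H_i]\leq[E:\Qbar(\phi)]/\mu .
\end{equation}
Here $[E:\Qbar(\phi)]$ is the total order of the poles of $\phi$, and these lie over $u=0$ and $u=\infty$.

If $i<n$, there is one pole over $\infty$, of order $\mu=\lambda-d^i$. The poles over $0$ have total order at most $d^i$. So \eqref{index} gives $[S_d:H_i]\leq\lambda/(\lambda-d^i)<2$.

If $i=n$, there is no pole over $\infty$, because $\lambda\leq d^n$. Let $v$ extend the valuation at $u=0$. The numbers $v(\alpha')$ for $\alpha'\in L_{n-1}$ are positive and have sum $v(t)>d$. Therefore
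\[
[E:\Qbar(\phi)]=d^n-\sum_{\alpha'\in L_{n-1}}\min\{d,v(\alpha')\}<d^n-d .
\]
By the proof of Lemma \ref{local}(1), some $\alpha'$ has valuation $d^{2-n}$ and ramification index $e'd^{n-2}$ with $e'\mid e$. This gives a pole of order $\mu=e'(d^{n-1}-1)$, so $[S_d:H_n]<d$. A subgroup of index less than $d$ in $S_d$ contains $A_d$, unless $d=4$ and it has order $8$. But $H_n$ contains a $d$-cycle and an $a$-cycle, by Lemmas \ref{local} and \ref{roots}(2). Hence $H_n=S_d$.
\end{proof}

\begin{proposition}\label{generic}
Let $F$ be a number field. Over $K=F(u)$ we have $G_n=M_n$.
\end{proposition}

\begin{proof}
By Lemma \ref{roots}(1), the elements $b,\Delta_1,\dots,\Delta_{n-1}$ are independent. For $d=2$ we conclude by Lemma \ref{quad}. Let $d\geq4$. Lemma \ref{genlocal} and Proposition \ref{criterion} give $G_{n-1}=W_{n-1}$, and by Lemma \ref{step} it remains to show that $R_n=\{0,\one\}$.

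Suppose not. For $\beta\in L_1$ choose a square root $\eta_\beta$ of $z-\beta$. The product of all the $\eta_\beta$ is a square root of $c_n$, so it lies in $K$. The product of the $w_1-\alpha$ over the branch of $L_{n-1}$ above $\beta$ is $z-\beta$. Hence Lemma \ref{module}(2) shows that every $\eta_\beta\eta_{\beta'}$ lies in $K_{n-1}$.

\emph{Step 1: every $\eta_\beta\eta_{\beta'}$ lies in $K_1$.} An element of $\Gal(K_{n-1}/K_1)=W_{n-2}^d$ changes the signs of the $\eta_\beta$ according to a vector of even weight, well defined modulo $\one$. This defines a $G_{n-1}$-equivariant homomorphism. An element of a single factor $W_{n-2}$ commutes with a copy of $S_{d-1}$ permuting the other branches. But a vector of even weight that is fixed modulo $\one$ by $S_{d-1}$ is constant. So the homomorphism is trivial.

\emph{Step 2: $r(z-\beta)$ is a square in $K(\beta)$ for some $r\in K^*$.} Let $\Gamma$ be the Galois group over $K$ of the field generated by the $\eta_\beta$. It is a group of signed permutations, and by Step 1 it maps onto $S_d$ with kernel contained in $\{\pm1\}$. At $u=u_1$ we have $t\neq0$ and $c_n\neq0$, so the $z-\beta$ are units there. An inertia generator at $u_1$ acts on $L_1$ as a transposition $(\beta\ \beta')$ and fixes $\eta_{\beta''}$ for all other $\beta''$. It also fixes the product of all the $\eta$'s, so it exchanges $\eta_\beta$ with one of $\pm\eta_{\beta'}$. By conjugation, every transposition has a lift of this form.

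Fix $\beta_1\in L_1$. For each $\beta\neq\beta_1$, choose the sign of $\eta_\beta$ so that such a lift exchanges $\eta_{\beta_1}$ and $\eta_\beta$. These lifts generate all unsigned permutations. Hence $\sigma\eta_\beta=\chi(\sigma)\eta_{\sigma\beta}$ for a character $\chi:\Gamma\to\{\pm1\}$. If $r\in K^*$ corresponds to $\chi$, then $\sqrt r\,\eta_\beta\in K(\beta)$.

\emph{Step 3: reduction modulo $2$.} Put $s=b/z$ and $y=\beta/z$. The equation $g(\beta)=t$ becomes
\begin{equation}\label{curve}
y^a(y-s)^e=s(1-s)^e .
\end{equation}
It is irreducible in $y$ over $F(u)$, hence over $F(s)$. So $[F(u,y):F(s,y)]=[F(u):F(s)]=d^{n-1}-1$, which is odd. Taking the norm of $r(z-\beta)=rz(1-y)$, we find $r_1\in F(s)^*$ such that $r_1(1-y)$ is a square in $F(s,y)$.

Equation \eqref{curve} has a solution $s=y^d(1+O(y^{d-1}))$ in $\Z[[y]]$. Let $\p$ be a prime of $\calO$ over $2$, with local ring $\calO_\p$, uniformizer $\pi$ and residue field $\kappa$. The solution embeds $F(s,y)$ in the fraction field of $\calO_\p[[y]]$, on which $\pi$ defines a discrete valuation with residue field $\kappa((y))$. Write $r_1=\pi^jP(s)/Q(s)$ with $P,Q$ primitive over $\calO_\p$. Then $j$ is even, and the reduction of $(1-y)P(s)/Q(s)$ is a square in $\kappa((y))$. Since $d\geq4$, this reduction is a non-zero constant times $y^{dl}(1+y+O(y^2))$ for some $l\in\Z$. It contains an odd power of $y$, so it is not a square in characteristic $2$. This is a contradiction.
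\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for number fields]
We find $f\in\Z[x]$, so we may enlarge $F$ and assume that $\sqrt{-1}\in F$. Let $\Theta$ be the finite group of classes in $\Q^*/\Q^{*2}$ that become squares in $F$. For each non-trivial $D\in\Theta$, choose an odd prime $r_D$ such that $D$ is not a square in $\Q_{r_D}$. We impose the following conditions on an integer $u$. Here $p,q,\ell_1,\dots,\ell_{n-1}$ are suitable distinct primes, unramified in $F$, different from the $r_D$, and not dividing $dae$.
\begin{enumerate}
\item[(i)] $u$ satisfies the hypotheses of Lemma \ref{recip}, every $r_D$ divides $u$, and $v_p(u)=1$.
\item[(ii)] If $d\geq4$, then $v_q(b)=0$ and $v_q(z-b)=1$.
\item[(iii)] For $j<n$, the valuation $v_{\ell_j}(c_j)$ is odd, and $\ell_j$ divides neither $b$ nor any $c_i$ with $i\neq j$, $i\geq1$.
\end{enumerate}

These follow from compatible congruences on $u>1$. For (ii), take a large prime $q$ such that the root $u_*$ of Lemma \ref{roots}(2) embeds in $\Z_q$, and require $u\equiv u_*+q\pmod{q^2}$. For (iii) we use \cite[Corollary 1.2]{BGHKST}: a non-periodic point of a rational map of degree at least two over a number field remains non-periodic modulo a set of primes of positive density. At $u=u_j$ the point $w_j=t$ is not periodic, by Lemma \ref{roots}(1). So it remains non-periodic modulo infinitely many primes of $\Q(u_j)$ of degree one. Take one with large residue characteristic $\ell_j$, and require $u\equiv u_j+\ell_j\pmod{\ell_j^2}$. Then $v_{\ell_j}(c_j)$ is the multiplicity of $u_j$. Non-periodicity gives $\ell_j\nmid c_i$ for $i>j$, and the remaining finitely many conditions hold because $\ell_j$ is large.

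By Proposition \ref{generic} and Hilbert's theorem, infinitely many such $u$ have $G_n=M_n$ over $K=F$. Fix one. We check the other hypotheses of Proposition \ref{criterion}(3).

Let $d\geq4$ and $i>n$. We have $v_p(b)=1$ and $v_p(t)>d$. We also have $v_q(t)=v_q(w_n)=e$ and $v_q(w_i)\geq ae>e$, so $v_q(c_i)=e$. All three parts of Lemma \ref{local} apply, and level $i$ is admissible.

Now let $d$ be any even degree, and suppose that a non-empty product $C$ of $c_i$ with distinct $i>n$ lies in $\Lambda_n$. By (i) and (iii), the elements $b,\Delta_1,\dots,\Delta_{n-1}$ are independent over $F$. They generate a group containing $\Lambda_n$, by Proposition \ref{criterion}(2) and Lemma \ref{quad}. Hence
\[
C\,b^{\epsilon}\prod_{j<n}\Delta_j^{\epsilon_j}\in\Theta
\qquad\text{for some }\epsilon,\epsilon_j\in\{0,1\}.
\]
Elements of $\Theta$ have even valuation at primes unramified in $F$, so (iii) gives $\epsilon_j=0$ for all $j$.

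Let $r$ be a prime dividing $u$. In $\Z_r$ we have $b\mid z$, so $t\mid w_n$ and $w_i/t\equiv0\pmod r$ for $i>n$. Thus, up to squares in $\Q_r$, each such $c_i$ equals $-t$, and hence $b(b-z)$. If $d=n=2$ this is $-bu^2$. Otherwise $z/b\equiv0\pmod r$, by \eqref{divis} or the formula for $w_1$, and $b(b-z)$ is a square. So there is $\epsilon'\in\{0,1\}$, independent of $r$, such that $C(-b)^{\epsilon'}$ is a square in $\Q_r$.

Taking $r=p$ gives $\epsilon=\epsilon'$. Then $C(-b)^\epsilon$ lies in $\Theta$ and is a square in every $\Q_{r_D}$, so it is a square in $\Q$. Since $C$ and $b$ are positive, $\epsilon=0$. This contradicts Lemma \ref{recip}. Hence $G_f=M$.
\end{proof}

\section{Results for function fields}\label{funcfields}

In characteristic $p$ we can replace reciprocity by differentiation. If the coefficients of $g$ are $p$th powers, then all the $c_i$ have the same derivative, and so have few multiple zeros.

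\begin{proof}[Proof of Theorem \ref{main} for function fields]
Let $p\nmid d(d-1)$ be the characteristic. In \eqref{family} take
\[
a=d-1,\qquad u=U^p,\qquad t=w_n-y^2,
\]
so that $c_n=y^2$. We will choose $U,y\in A=k[\tau]$.

First let $U$ and $t$ be indeterminates. Over $F(U,t)$ every level is admissible, since each vertex is transcendental over $F(U)$, and the $\Delta_i=\pm(w_i-t)$ are independent. So $G_n=W_n$ by Proposition \ref{criterion}(1). Over the quadratic extension $F(U,y)$ we therefore have $G_n=M_n$.

Fix a prime $P$ of $A$ unramified in $F$. By Hilbert's theorem, there is a specialization of $(U,y)$ with $G_n=M_n$ in which $P^{dp}\mid y$ and $y$ has a simple zero. Keep this $y$, noting that $y'=dy/d\tau\neq0$. The group over $F(U)$ is still $M_n$. A second application gives $U\in A$ of arbitrarily large degree with $v_P(U)=1$ and $G_n=M_n$. Put $\mu=\deg u$.

Call a zero in $\overline k$ of a term of the sequence $-t,c_1,c_2,\ldots$ \emph{good} if it is simple, is unramified in $F$, and is not a zero of $b$ or of an earlier term. We claim that for large $\mu$, the polynomial $t$ and all the $c_i$ with $i>n$ have good zeros. Implied constants below depend only on $d$, $n$, $y$ and $F$.

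Every term has derivative $2yy'\neq0$, so its multiple zeros have total multiplicity $O(1)$. A common zero with $b$ is a zero of $y$, and $F/k(\tau)$ has finitely many branch points. As $\deg t=d^n\mu$ for large $\mu$, the claim holds for $t$.

Let $i>n$, so that $\deg c_i=d^i\mu$. At a common zero of $c_i$ and a given earlier term, the value of $u$ is a root of $w_i$ or of $w_i-w_j$, regarded as a polynomial in $u$ of degree $d^i$. That value then determines the value of $y^2$. So there are at most $2d^i\deg y$ such zeros. Hence $c_i$ has at least $d^i\mu-O(id^i)$ good zeros, which proves the claim for $i$ in any fixed finite range.

For the remaining $i$ we may assume $(n+1)d^n\leq d^i/4$. Apply the preceding bound only to $c_{i-1}$, and observe that
\[
\deg(tc_1\cdots c_{i-2})\leq\bigl((n+1)d^n+d^{i-1}\bigr)\mu\leq\tfrac34d^i\mu .
\]
So $c_i$ has at least $\frac14d^i\mu-O(d^i)$ good zeros, and the claim follows.

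The extension $K_n/F$ is unramified at the primes of $\calO$ not dividing $tc_1\cdots c_n$. A non-empty product of $c_i$ with distinct $i>n$ has valuation one at a good zero of its last factor. It is therefore not a square in $K_n$.

Finally let $d\geq4$ and $i>n$. Lemma \ref{local}(1) applies above $P$, where $v(b)=p$ and $v(t)>dp$. Part (2) applies at a good zero of $t$, and part (3) at a good zero of $c_i$. So level $i$ is admissible. In all cases Proposition \ref{criterion}(3) gives $G_f=M$.
\end{proof}

\section{Arbitrary degrees and reducibility over completions}\label{degrees}

We now allow any $d\geq2$ not divisible by the characteristic of $F$. As in \cite{Jones}, we force reducibility by making the $n$th critical value a perfect power. Stability comes from an auxiliary prime at which all later critical values have valuation one, so no hypothesis on the primes over $2$ is needed.

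\begin{proof}[Proof of Theorem \ref{alldeg}]
Suppose first that $n\geq2$, and put $D=d^n$. For $u,y\in A$, set
\[
g(x)=x^d-u^d,\qquad w_i=g^i(0),\qquad t=w_n-y^D,\qquad c_i=w_i-t,
\]
and again $f(x)=g(x+t)-t$.

\emph{Choice of $u$.} Let $\zeta\neq1$ be a $d$th root of unity. As a polynomial in $m=-u^d$, the expression $w_{n+1}-\zeta w_n$ has a simple zero at $0$ and degree greater than one. So it vanishes at some $u=u_0\neq0$ algebraic over the prime field. There $w_n\neq0$, since $m=w_{n+1}-w_n^d$, and so $w_n\neq w_{n+1}=w_{n+2}=\cdots$. Let $y_0$ be a $D$th root of $w_n-w_{n+1}$ at $u_0$. Choose a prime $P$ of $A$ that splits completely in $F(u_0,y_0)$ and above which $d$, $u_0$ and $y_0$ are units, and embed this field in the completion at $P$. If
\begin{equation}\label{cong}
u\equiv u_0\pmod{P^2},\qquad v_P(y-y_0)=1,
\end{equation}
then $c_i\equiv y^D-y_0^D\pmod{P^2}$ for $i>n$. Thus $v_P(c_i)=1$ for all $i>n$. Fix such a $u$, with $u\geq2$ if $A=\Z$ and $u$ non-constant otherwise. The $w_i$ with $i\geq1$ are then distinct and non-zero.

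\emph{Choice of $y$.} We have
\begin{equation}\label{diff}
g^n(x)-w_n=\bigl(g^{n-1}(x)\bigr)^d-w_{n-1}^d .
\end{equation}
This is not an $\ell$th power in $\overline F[x]$ for any prime $\ell\mid d$, because two non-constant $\ell$th powers cannot differ by a non-zero constant. Hence $g^n(x)-t=y^D+g^n(x)-w_n$ is irreducible in $F[x,y]$.

For an indeterminate $t$, the Galois group of $g^{n-1}-t$ over $F(t)$ contains a full cycle, coming from inertia at infinity. The splitting field is unramified at $t=w_n$, where $F(y)/F(t)$ is totally ramified. So the group over $F(y)$ is the same. By Hilbert's theorem there are infinitely many $y\in A$, satisfying \eqref{cong} and divisible by any prescribed power of $du$, such that $g^n-t$ is irreducible and the group of $g^{n-1}-t$ contains a full cycle. For these $y$, the iterate $f^{n-1}$ is irreducible modulo a set of primes of positive density.

\emph{Stability.} Let $i>n$, suppose that $g^{i-1}-t$ is irreducible, and let $\alpha$ be a root. The norm of $w_1-\alpha$ is $c_i$, so $w_1-\alpha$ has valuation one at some prime of $F(\alpha)$ over $P$. Then $g-\alpha=x^d+w_1-\alpha$ is Eisenstein, and $g^i-t$ is irreducible.

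\emph{Local reducibility.} Let $v$ be a place of $F$. If $v$ is archimedean there is nothing to prove, as $D\geq4$. Suppose that $v$ lies over the infinite place of $k(\tau)$. For $y$ of large degree, $y^{-D}(g^n(yX)-t)$ reduces to $X^D+1$. This is separable and reducible, since $D$ is divisible by an odd prime or by $4$. So Hensel's lemma applies.

Suppose that $v$ is a prime of $\calO$ dividing $du$. The polynomial \eqref{diff} vanishes at $0$, while its factor $g^{n-1}(x)-\zeta w_{n-1}$ does not. It is therefore a product of two coprime non-constant factors over $F$. By Hensel's lemma such a factorization persists over $F_v$ when $y$ is sufficiently divisible by $du$.

Let $v$ be any other prime, with residue field $\kappa$. It suffices to find two coprime non-constant factors of $g^n-t$ over $\kappa$ with product $g^n-t$. Suppose that $c_i=0$ in $\kappa$ for some $1\leq i\leq n$, and take $i$ minimal. If $i=1$, then $g^2-t=(x^d-u^d)^d$ has the root $u$. If $i\geq2$, then $g^i-t$ has the root $0$, and $g-t$ is separable. In both cases some $g^j-t$ with $j\leq n$ has a root in $\kappa$ and at least $d$ distinct roots. It therefore has a coprime factorization, which $g^n-t$ inherits.

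Otherwise $g^n-t$ is separable over $\kappa$, and we need only show that it is reducible. Suppose not, and let $\ell\mid d$ be prime. The irreducibility of $g-t$ forces $\ell\mid\#\kappa-1$. For a root $\alpha$ of $g^{n-1}-t$, the norm therefore induces an isomorphism $\kappa(\alpha)^*/\kappa(\alpha)^{*\ell}\to\kappa^*/\kappa^{*\ell}$. The norm of $\alpha-w_1$ is $(-1)^{d^{n-1}}y^D$, an $\ell$th power. So $\alpha-w_1$ is an $\ell$th power and $g-\alpha$ is reducible over $\kappa(\alpha)$, a contradiction. This completes the case $n\geq2$.

Finally let $n=1$, so that $d$ is composite. By \cite[Theorem 4.1]{GSS}, there is an irreducible polynomial of degree $d$ over $F$ that is reducible over every completion. Let $E$ be the field generated by a root; it is separable over $F$. Take a prime $\p$ of $\calO$ unramified in $E$. There are infinitely many generators $\alpha$ of $E$ that are integral over $\calO$ and have valuation one at every prime over $\p$. The minimal polynomial $f$ of such an $\alpha$ is reducible over every completion. It satisfies $f\equiv x^d\pmod\p$ and $v_\p(f(0))=d$. Hence every $f^i(x)-\alpha$ is Eisenstein over $E$, and $f$ is stable.
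\end{proof}

\end{document}
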